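\documentclass[11pt, reqno]{amsart}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The minimum degree threshold for cycle covers of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $k\ge2$, and let $G$ be a large $n$-vertex graph such that
\[
 e_G(X,Y)\le p|X||Y|+\beta\sqrt{|X||Y|}\qquad\forall X,Y\subseteq V(G).
\]
Mousset, \v{S}kori\'{c}, and Truji\'{c} showed that $k-1$ cycles suffice to cover the vertices of $G$ if $\delta(G)\ge(1/k+\alpha)np$ and $\beta=o(np/\log^3n)$. We prove this for $\delta(G)\ge np/k+\beta+p$ and $\beta\le\eta np$, where $\eta>0$ depends only on $k$. Minimum degree $np/k+\beta$ is not enough, so our bound is exact up to the additive term $p\le1$. We also show that the local resilience of $G_{n,p}$ with respect to having such a cover becomes $(k-1)/k\pm o(1)$ precisely at the threshold for minimum degree $k(k-1)$.
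\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. Below this degree a single cycle no longer suffices, and one can ask how many cycles, not necessarily disjoint, are needed to cover all vertices. The answer was found by Kouider and Lonc.

\begin{theorem}[\cite{KL}]\label{thm:KL}
For every integer $k\ge2$, the vertices of an $n$-vertex graph $G$ with $\delta(G)\ge n/k$ can be covered by $k-1$ cycles, edges, or vertices.
\end{theorem}

Balogh, Mousset, and Skokan~\cite{BMS} obtained a stability version of this result. Mousset, \v{S}kori\'{c}, and Truji\'{c}~\cite{MST} transferred it to graphs that are sparse in the following sense.

\begin{definition}[$(p,\beta)$-sparse]
We call $G$ \emph{$(p,\beta)$-sparse} if $e_G(X,Y)\le p|X||Y|+\beta\sqrt{|X||Y|}$ whenever $X,Y\subseteq V(G)$.
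\end{definition}

\begin{theorem}[\cite{MST}]\label{thm:MST}
Given $k\ge2$ and $\alpha>0$, there is $\eta>0$ such that, for large $n$ and $\beta\le\eta np/\log^3n$, every $(p,\beta)$-sparse $n$-vertex graph $G$ with $\delta(G)\ge(1/k+\alpha)np$ has a vertex cover by $k-1$ cycles.
\end{theorem}

Later progress concerns the case $k=2$. Dragani\'{c}, Montgomery, Munh\'{a} Correia, Pokrovskiy, and Sudakov~\cite{DMMPS} proved that sufficiently strong expanders are Hamiltonian. Building on this, Dragani\'{c}, Kim, Lee, Munh\'{a} Correia, Pavez-Sign\'{e}, and Sudakov~\cite{DKLMPS} proved a result which removes the logarithm from Theorem~\ref{thm:MST} for $k=2$, with $1/\eta$ a tower-type function of $1/\alpha$. We know of no improvement for $k\ge3$. Our main result removes the logarithm for every $k$ and replaces the error term $\alpha np$ by the correct one.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there is a positive $\eta(k)$ with the following property. Let $n\ge1/\eta$, $p\in(0,1]$, and $0\le\beta\le\eta np$. If $G$ is a $(p,\beta)$-sparse graph on $n$ vertices with
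\[
 \delta(G)\ge np/k+\beta+p,
\]
then $G$ has a vertex cover by $k-1$ cycles.
\end{theorem}

The degree condition is optimal up to the term $p\le1$. To see this, recall that an \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$. If $A$ is its adjacency matrix and $J$ is the all-ones matrix, then $A-(d-\lambda)J/n$ has norm at most $\lambda$. Hence
\begin{equation}\label{eq:ndl}
 \text{every $(n,d,\lambda)$-graph is $\big((d-\lambda)/n,\lambda\big)$-sparse.}
\end{equation}
By the Cauchy--Schwarz inequality, disjoint unions of $(p,\beta)$-sparse graphs are $(p,\beta)$-sparse. So $k$ disjoint copies of any $(n/k,d,\beta)$-graph with $\beta<d$ form a $(p,\beta)$-sparse graph of degree exactly $np/k+\beta$, where $p=k(d-\beta)/n$. This graph needs $k$ cycles.

Some upper bound on $\beta$ is also necessary. By \eqref{eq:ndl}, every connected non-bipartite regular graph meets the degree condition for suitable $p$ and $\beta$, and such a graph may have a vertex that lies on no cycle. However, the bound can be dropped at the cost of a constant factor in the error term.

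\begin{corollary}\label{cor:all}
For every $k\ge2$ there is $C(k)$ such that, for all $n\ge C$, $p\in(0,1]$, and $\beta\ge0$, every $(p,\beta)$-sparse $n$-vertex graph $G$ with $\delta(G)\ge np/k+C\beta+p$ has a vertex cover by $k-1$ cycles.
\end{corollary}

Indeed, take $C=1+1/\eta$ and, if $\beta>\eta np$, apply Theorem~\ref{thm:main} with $\beta/(\eta n)<1$ in place of $p$. The constant has to depend on $k$. For large $k$, let $d=\lfloor k/2\rfloor$, take $d$ disjoint copies of a large $(m,d,3\sqrt d)$-graph~\cite{Friedman}, and join a new vertex to one vertex in each copy. The result is $(d/m,4\sqrt d)$-sparse and the new vertex is on no cycle, which gives $C(k)=\Omega(\sqrt k)$. Our proof uses the regularity lemma, and we do not determine the growth of $C(k)$ or $1/\eta(k)$.

We turn to local resilience, a notion introduced by Sudakov and Vu~\cite{SV}.

\begin{definition}[Local resilience]
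Suppose $G$ has a monotone property $\mathcal P$. Its \emph{local resilience} with respect to $\mathcal P$ is the largest $r\in[0,1]$ such that $G-H$ has $\mathcal P$ whenever $H\subseteq G$ and $\deg_H(v)<r\deg_G(v)$ for every $v$.
\end{definition}

In~\cite{MST}, the local resilience of $G_{n,p}$ with respect to having a vertex cover by $k-1$ cycles is shown to be w.h.p.\ $(k-1)/k\pm o(1)$ when $np/\log^6n\to\infty$, and smaller densities are left open. We find the exact range in which this holds.

\begin{theorem}\label{thm:gnp}
Let $k\ge2$ and $np=\log n+(k^2-k-1)\log\log n+c_n$. Consider the property of having a vertex cover by $k-1$ cycles.
\begin{enumerate}[(i)]
\item If $c_n\to\infty$, then w.h.p.\ $G_{n,p}$ has this property with local resilience $(k-1)/k\pm o(1)$.
\item If $c_n\to-\infty$, then w.h.p.\ $G_{n,p}$ either lacks this property or has local resilience at most $1-\frac{k-1}{k^2-k-1}+o(1)<\frac{k-1}k$.
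\end{enumerate}
\end{theorem}

The case $k=2$ is due to Montgomery~\cite{Montgomery} and to Nenadov, Steger, and Truji\'{c}~\cite{NST}. For pseudorandom graphs, we combine Theorem~\ref{thm:main} with \eqref{eq:ndl} and the fact that $\lambda\ge1$ in every graph with an edge.

\begin{theorem}\label{thm:ndl}
For every $k\ge2$ there is a positive $\eta(k)$ such that, in an $(n,d,\lambda)$-graph with $\lambda<\eta d$, every spanning subgraph of minimum degree at least $d/k+(1-1/k)\lambda+1$ has a vertex cover by $k-1$ cycles.
\end{theorem}

It is asked in~\cite{DKLMPS} how large $d/\lambda$ must be for minimum degree $(1/2+\alpha)d$ to force a Hamilton cycle, and a lower bound of order $1/\alpha$ is given there. The case $k=2$ of Theorem~\ref{thm:ndl} shows that this is the right order.

\subsection{Methods and techniques}

Like~\cite{MST}, we begin by cutting the graph into a few expanding pieces. We then use a stability argument in place of absorption. A piece without a large, almost independent set is divided into bipartite expanders by means of the sparse regularity lemma. This follows the strategy of~\cite{DKLMPS}, whose theorem on Hamilton paths in bipartite expanders is our main external tool. Unlike there, the expanders may be unbalanced, in which case several cycles pass through them.

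The exact bound comes from the remaining pieces. In such a piece we choose a set $A$ maximising $\theta np|A|-e(A)$ for a small constant $\theta$. If $A$ is too large to be covered by cycles alternating between $A$ and its complement, we look for a matching in $A$ that compensates for the excess. We put this matching on a short cycle using the tree embedding method of Friedman and Pippenger~\cite{FP}. If there is no such matching, the piece needs one extra cycle, but we gain a precise inequality for its size. Finally, either two of the extra cycles can be merged, or one of these inequalities contradicts the minimum degree.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} collects the basic tools. In Section~\ref{sec:main} we state three key lemmas and derive Theorem~\ref{thm:main} from them. These lemmas, and a Connecting Lemma that two of them need, are proved in Sections~\ref{sec:partition}--\ref{sec:extremal}. Theorem~\ref{thm:gnp} is proved in Section~\ref{sec:random}.

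\subsection{Notation}

We let $e(X,Y)$ count the pairs $(x,y)\in X\times Y$ with $xy$ an edge, and put $e(X)=e(X,X)/2$. The number of neighbours of $v$ in $Y$ is $\deg(v,Y)$. The set $N(X)$ consists of all vertices with a neighbour in $X$, and may meet $X$. Covers are always vertex covers, and `$j$ cycles' means at most $j$ cycles. For constants in $(0,1]$, we write $a\ll b$ if $a$ is sufficiently small in terms of $b$ and $k$.

\section{Expansion and other preliminaries}\label{sec:prelim}

Throughout Sections~\ref{sec:prelim}--\ref{sec:extremal}, $k\ge2$ is fixed, $G$ is a $(p,\beta)$-sparse graph on a set $V$ of $n$ vertices, and $s$ is a real number. We assume that
\begin{equation}\label{eq:setup}
 d:=np\ge\eta^{-2},\qquad 0\le\beta\le\eta d,\qquad n/k\le s\le n,\qquad \delta(G)\ge ps,
\end{equation}
where $\eta$ is sufficiently small in terms of all other constants. In particular,
\begin{equation}\label{eq:sparse}
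 e(X,Y)\le p|X||Y|+\eta d\sqrt{|X||Y|}\le p|X||Y|+\eta dn .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $X\subseteq A\subseteq V$ and $Y\subseteq B\subseteq V$.
\begin{enumerate}[(i)]
\item If $e(X,Y)\ge\theta d|X|$, then $|Y|\ge\min\{\theta n/2,\ \theta^2|X|/(4\eta^2)\}$.
\item If $e(X,Y)=0$, then $e(A,B)\le p|A||B|-p|X||Y|+2\eta dn$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), one of $p|X||Y|$ and $\eta d\sqrt{|X||Y|}$ is at least $\theta d|X|/2$. For (ii), apply \eqref{eq:sparse} to both terms of $e(A,B)=e(A\setminus X,B)+e(X,B\setminus Y)$.
\end{proof}

Since $d$ may be a constant, removing even a tiny fraction of the vertices can isolate a vertex. We prevent this by setting aside small sets, called \emph{cores}, in which all relevant vertices have many neighbours.

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $\eta\ll\theta,1/q$. Every $U\subseteq V$ contains $q$ disjoint sets of size at most $|U|/q$ such that each $v\in V$ with $\deg(v,U)\ge\theta d$ has at least $\theta d/(8q)$ neighbours in each of them.
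\end{lemma}
\begin{proof}
Let $S_0=\{v:\deg(v,U)\ge\theta d\}$, and define recursively
\[
 Y_i=\{u:\deg(u,S_i)>2d\},\qquad S_{i+1}=\{v\in S_i:\deg(v,Y_i)>\theta d/2\}.
\]
By \eqref{eq:sparse}, $|Y_i|\le\eta^2|S_i|$ and therefore $e(S_i,Y_i)\le2\eta^2d|S_i|$. Thus $|S_{i+1}|\le|S_i|/2$. For $v\in S_i\setminus S_{i+1}$, fix a set $N_v$ of $r=\lceil\theta d/2\rceil$ neighbours of $v$ in $U\setminus Y_i$. Given a vertex $u$, let $i$ be the first index with $u\notin Y_i$. Then $u\in N_v$ only if $v\in S_i$, so $u$ lies in at most $2d$ of the sets $N_v$.

Colour $U$ randomly with $2q$ colours. By Chernoff's inequality, the probability that some colour occurs fewer than $r/(4q)$ times on $N_v$ is at most $2qe^{-r/(16q)}$. Each $N_v$ meets at most $2dr$ others. As $d$ is large, the Lov\'asz local lemma gives a colouring in which none of these events occurs. Take the $q$ smallest colour classes.
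\end{proof}

\subsection{Hamilton paths in bipartite expanders}

A bipartite graph with at least two vertices in each class is \emph{laceable} if any two vertices from different classes are the ends of a Hamilton path. Choosing adjacent ends shows that such a graph is Hamiltonian. We need the bipartite version of the main theorem of~\cite{DMMPS}, which is proved in the appendix of~\cite{DKLMPS}. We state it with the two usual hypotheses (small sets expand, and large sets in opposite classes are joined by an edge) merged into one, which only affects the constant.

\begin{theorem}[\cite{DKLMPS}]\label{thm:bip}
There is an absolute constant $C_0$ such that the following holds. Let $H$ be a bipartite graph with two classes of size $m\ge C_0$. If $|N_H(X)|\ge\min\{C_0|X|,(1-1/C_0)m\}$ for every subset $X$ of either class, then $H$ is laceable.
\end{theorem}

\begin{definition}[$(\theta,\eps)$-pair]
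Disjoint non-empty sets $A,B\subseteq V$ form a \emph{$(\theta,\eps)$-pair} if $\delta(G[A,B])\ge\theta d$ and $e(X,Y)>0$ for all $X\subseteq A$ and $Y\subseteq B$ of size at least $\eps n$.
\end{definition}

\begin{lemma}\label{lem:pair}
Let $\eta\ll\theta$, $\eps\le\theta/(32kC_0)$, and $j\in[k]$. Let $(A,B)$ be a $(\theta,\eps)$-pair with $|B|\le|A|\le j|B|$. Then $A=A_1\cup\dots\cup A_j$, where each $G[A_i,B]$ is laceable. If $|A|-1\le j(|B|-1)$, then any one prescribed vertex $a\in A$ can be placed in all the sets $A_i$.
\end{lemma}
\begin{proof}
Apply the Splitting Lemma to $A$ with $q=j$. The cores have size at most $|B|$, so they extend to sets $A_1,\dots,A_j$ of size $m=|B|$ that cover $A$. For the last assertion, do the same with $A\setminus\{a\}$, $\theta/2$, and $m-1$, and then add $a$ to each set. In both cases $(A_i,B)$ is a $(\theta',\eps)$-pair with $\theta'=\theta/(16k)\ge2C_0\eps$.

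Lemma~\ref{lem:basic}(i) gives $m\ge\theta'n/2$. It also shows that a subset $X$ of either class with $|X|<\eps n$ has at least $C_0|X|$ neighbours in the other. A larger subset has at least $m-\eps n\ge(1-1/C_0)m$ neighbours. So Theorem~\ref{thm:bip} applies.
\end{proof}

\subsection{Sparse regularity lemma}

The \emph{density} of a pair $(X,Y)$ of disjoint sets is $e(X,Y)/(|X||Y|)$. The pair is \emph{$(\eps,p)$-regular} if passing to subsets of sizes at least $\eps|X|$ and $\eps|Y|$ changes the density by at most $\eps p$.

\begin{lemma}[\cite{Scott}]\label{lem:reg}
For every $\eps>0$ there is $T$ such that every graph $H$ with $v(H)\ge T$ and $e(H)\le2p\binom{v(H)}2$ has a vertex partition $V_0\cup\dots\cup V_t$ with $1/\eps\le t\le T$, $|V_0|\le\eps v(H)$, and $|V_1|=\dots=|V_t|$, in which at most $\eps t^2$ pairs $(V_a,V_b)$ with $1\le a<b\le t$ fail to be $(\eps,p)$-regular.
\end{lemma}

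\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

As in~\cite{MST}, a graph is a \emph{$q$-expander} if $e(X,Y)\ge q|X||Y|$ for each partition $X\cup Y$ of its vertex set.

\begin{definition}[$(\xi,\gamma)$-piece]
A set $W\subseteq V$ is a \emph{$(\xi,\gamma)$-piece} if $|W|\ge n/(2k)$, $e(W,V\setminus W)\le\xi dn$, and $G[W]$ is a $\gamma p$-expander of minimum degree at least $\gamma d$. It is \emph{$(j,\kappa)$-extremal} if some $I\subseteq W$ satisfies $|I|\ge js-\kappa n$ and $e(I,I)\le\kappa dn$.
\end{definition}

Every piece is $(0,\kappa)$-extremal. The minimum degree of $G$ gives
\begin{equation}\label{eq:piece}
 e(X,W)\ge ps|X|-\xi dn\qquad\text{for all }X\subseteq W.
\end{equation}
Comparing the case $X=W$ with \eqref{eq:sparse} yields
\begin{equation}\label{eq:size}
 |W|\ge s-2\xi n^2/|W|.
\end{equation}

Our first lemma is a variant of the Partitioning Lemma of~\cite{MST}. In our version, the number of edges between pieces is negligible compared with their expansion.

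\begin{lemma}[Partitioning Lemma]\label{lem:partition}
Let $\eta\ll\xi_1\ll\dots\ll\xi_{k+1}\ll1/k$. For some $\ell\in[k]$, the set $V$ has a partition into $\ell$ sets, each of which is a $(\xi_\ell,\xi_{\ell+1})$-piece.
\end{lemma}

In the next two lemmas we assume that
\begin{equation}\label{eq:hier}
 \eta\ll\xi\ll\mu\ll\kappa\ll\gamma\ll1/k,
\end{equation}
that $0\le j<k$ is an integer, and that $W$ is a $(\xi,\gamma)$-piece with $|W|\le(j+1)s+\mu n$. The set $M$ below is needed only for random graphs, and is empty in this section.

\begin{lemma}[Embedding Lemma]\label{lem:embed}
Suppose that $W$ is not $(j,\kappa)$-extremal. Let $M$ be a set of at most $\eta n$ disjoint pairs of vertices of $W$ such that $\deg(v,V(M))\le\eta d$ for all $v$. Then $G[W]\cup M$ can be covered by $j$ cycles, each of which contains all pairs of $M$ as edges.
\end{lemma}

\begin{lemma}[Extremal Lemma]\label{lem:extremal}
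Suppose that $W$ is $(j,\kappa)$-extremal and that $G[W]$ cannot be covered by $j$ cycles. Then the following hold.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} There is $A\subseteq W$ with $|A|\ge n/(2k)$ such that every $X\subseteq A$ with $|A\setminus X|\le k$ satisfies
\[
 e(X,W)\le\Big(\frac{p|W|}{j+1}+\beta\Big)|X|+k\beta.
\]
\item\label{E2} For every set $F$ of at most $k$ vertices and all distinct $u,v\in W\setminus F$, the graph $G[W\setminus F]$ can be covered by $j$ cycles and one $uv$-path of length at least two.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta\ll\xi_1\ll\dots\ll\xi_{k+1}\ll1/k$. We prove the theorem with the constant $\eta^2/2$. Sparseness applied to a single edge gives $p+\beta\ge1$. Whether $p\ge1/2$ or $\beta\ge1/2$, it follows that $np\ge\eta^{-2}$. So \eqref{eq:setup} holds with $s=n/k$. Suppose that $G$ cannot be covered by $k-1$ cycles.

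Let $W_1,\dots,W_\ell$ be given by the Partitioning Lemma. Put $\xi=\xi_\ell$ and $\gamma=\xi_{\ell+1}$, and choose $\mu,\kappa$ as in \eqref{eq:hier}. Let $j_i$ be the least non-negative integer with $|W_i|\le(j_i+1)s+\mu n$, so that $j_i<k$.

\subsubsection*{Counting cycles}
If $G[W_i]$ can be covered by $j_i$ cycles, then $j_i\ge1$ and thus $j_is\le|W_i|-\mu n$. Otherwise Lemmas~\ref{lem:embed} and~\ref{lem:extremal} show that $W_i$ satisfies \ref{E1} and \ref{E2}. In that case \ref{E2}, with adjacent $u$ and $v$, gives a cover by $j_i+1$ cycles. Moreover, comparing \ref{E1} with $e(A,W_i)\ge(ps+\beta)|A|-\xi dn$ gives $(j_i+1)s\le|W_i|+4k^2\xi n$.

Summing these inequalities, we see that the number of cycles used is less than $k+1$, and less than $k$ if the first case occurs at all. Hence every $W_i$ satisfies \ref{E1} and \ref{E2}, and
\begin{equation}\label{eq:sumk}
 \sum_{i=1}^\ell(j_i+1)=k.
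\end{equation}

\subsubsection*{Merging cycles}
If two pieces were joined by two disjoint edges, these edges and two paths from \ref{E2} would form one cycle, and $k-1$ cycles would suffice. So the edges between any two pieces form a star, possibly empty.

Let $Z_i$ be the set of vertices outside $W_i$ with at least $\gamma d$ neighbours in $W_i$, and let $Z=\bigcup_iZ_i$. Define a bipartite graph between $Z$ and $[\ell]$ by joining $z$ to $i$ if $\deg(z,W_i)\ge\gamma d$. Each $z$ is joined to the index of its own piece, so this graph has $|Z|+\sum_i|Z_i|$ edges.

Suppose it has a cycle, and let $F\subseteq Z$ consist of the $g\ge2$ vertices of $Z$ on this cycle. In each of the $g$ pieces on the cycle, pick distinct vertices outside $F$ that are adjacent to the preceding and the following vertex of $F$, and apply \ref{E2}. The resulting $g$ paths and $F$ form a single cycle, so $k-g+1$ cycles cover $G$. Therefore the auxiliary graph is a forest, and
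\begin{equation}\label{eq:hubs}
 |Z|\le\sum_i|Z_i|\le\ell-1\le k-1.
\end{equation}

\subsubsection*{A small piece}
By \eqref{eq:sumk} and \eqref{eq:hubs}, there is an $i$ for which $W=W_i\cup Z_i$ and $j=j_i$ satisfy
\[
 \frac{|W|}{j+1}\le\frac{n+k-1}{k}.
\]
The set $W$ is a $(2\xi,\gamma/(2k))$-piece. Indeed, $e(Z_i,V)\le\xi dn$ by \eqref{eq:sparse}. If one part $X$ of a partition $W=X\cup Y$ lies in $Z_i$, then $e(X,Y)\ge\gamma d|X|$. Otherwise $|X\cap W_i||Y\cap W_i|\ge|X||Y|/(2k)$.

By \eqref{eq:sumk}, $G[W]$ cannot be covered by $j$ cycles. So Lemmas~\ref{lem:embed} and~\ref{lem:extremal} give a set $A\subseteq W$ as in \ref{E1}. Let $X=A\setminus Z$; then $X\subseteq W_i$ and $|X|\ge n/(3k)$. For $i'\ne i$, the edges from $X$ to $W_{i'}\setminus W$ form a star whose centre lies in $W_i\setminus Z$ or in $W_{i'}\setminus Z_i$. In either case the star has fewer than $\gamma d$ edges. Thus $e(X,V\setminus W)\le k\gamma d$, and
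\[
 \delta(G)\le\frac{e(X,V)}{|X|}\le\frac{p(n+k-1)}k+\beta+\frac{k\beta+k\gamma d}{|X|}
 \le\frac{np}k+\beta+p-\frac pk+6k^2\gamma p .
\]
As $\gamma\ll1/k$, this contradicts the assumption on $\delta(G)$.
\end{proof}

\section{The Partitioning Lemma}\label{sec:partition}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Call a partition of $V$ into $\ell\le k+1$ parts \emph{admissible} if every part has size at least $n/(2k^2)$ and at most $\xi_\ell dn$ edges join different parts. The trivial partition is admissible. As in \eqref{eq:size}, each part of an admissible partition has size at least $s-4k^2\xi_\ell n>n/(k+1)$, and so $\ell\le k$.

Take an admissible partition with $\ell$ maximal and, subject to this, with the fewest edges between parts. Moving one vertex does not violate the size condition. Hence each vertex has at least as many neighbours in its own part as in any other, and $\delta(G[W])\ge d/k^2$ for every part $W$.

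Let $W=X\cup Y$ be a partition with $|X|\le|Y|$. If $|X|<n/(2k^2)$, then
\[
 e(X,Y)\ge(d/k^2-p|X|-\eta d)|X|\ge d|X|/(3k^2).
\]
Otherwise the maximality of $\ell$ gives $e(X,Y)\ge(\xi_{\ell+1}-\xi_\ell)dn$. In both cases $e(X,Y)\ge\xi_{\ell+1}p|X||Y|$.
\end{proof}

\section{The Connecting Lemma}\label{sec:connect}

In this section we place a prescribed matching, possibly of linear size, on a short cycle.

\begin{definition}[$(\eps,\phi)$-linked]
A subgraph $H\subseteq G$ is \emph{$(\eps,\phi)$-linked} if, for all disjoint $X,Y\subseteq V(H)$ of size at least $\eps n$ and every set $F$ of size at most $\phi n$, it contains a path from $X$ to $Y$ of length at most $1/\phi$ with no internal vertex in $F$.
\end{definition}

\begin{lemma}\label{lem:linked}
If $\eta\ll\eps,\gamma$ and $W$ is a $(\xi,\gamma)$-piece, then $G[W]$ is $(\eps,\gamma/(12k))$-linked.
\end{lemma}
\begin{proof}
Let $S\subseteq W$ with $\eps n\le|S|\le|W|/2$. Then $e(S,W\setminus S)\ge\gamma p|S||W|/2$, so by \eqref{eq:sparse} the set $S$ has at least $\gamma|W|/3$ neighbours in $W\setminus S$. At least $\gamma|W|/6$ of them lie outside $F$. By repeatedly adding such neighbours, each of $X$ and $Y$ grows beyond size $|W|/2$ within $3/\gamma+1$ steps. The two resulting sets meet. A shortest path from $X$ to $Y$ inside their union is as required.
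\end{proof}

The next proof uses the method of~\cite{FP}, together with the removal of unused leaves as in~\cite{DKN}. Linear-size matchings are also connected by paths of bounded average length in~\cite{DKLMPS}.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
Let $\eta\ll\eps\ll\theta,\phi$ and let $H\subseteq G$ be $(\eps,\phi)$-linked. Let $R\subseteq F\subseteq V(H)$ be such that $|F|\le\phi n/2$ and $\deg_H(v,R)\ge\theta d$ for all $v\in V(H)$. Let $M$ be a set of $m$ disjoint pairs in $V(H)\setminus F$, where $1\le m\le\eps n$. Then $H\cup M$ has a cycle of length at most $\sqrt{mn}$ that contains $M$ and avoids $F\setminus R$.
\end{lemma}
\begin{proof}
Put $L=\theta n/16$ and $\Lambda(X)=N_H(X)\cap R$. Call $X\subseteq V(H)$ \emph{small} if $|X|\le2L$. By Lemma~\ref{lem:basic}(i), small sets satisfy $|\Lambda(X)|\ge4|X|$.

Consider rooted forests $T\subseteq H$ whose roots are the vertices of $V(M)$, whose other vertices lie in $R$, and in which each vertex $x$ has $c(x)\le2$ children. Put $c(x)=0$ outside $T$. Call $T$ \emph{good} if
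\[
 b(X):=|\Lambda(X)\setminus V(T)|-\sum_{x\in X}(2-c(x))\ge0\qquad\text{for all small }X.
\]
The forest without edges is good. Deleting a childless non-root vertex does not decrease any $b(X)$, and so preserves goodness.

\begin{claim}\label{cl:grow}
If $T$ is good, $|V(T)\cap R|\le L$, and $x\in V(T)$ has $c(x)<2$, then $x$ can be given a new child so that the forest remains good.
\end{claim}
\begin{proof}
Call a small set $X$ \emph{tight} if $b(X)=0$. Since $b(X)\ge2|X|-L$, tight sets have size at most $L/2$. As $b$ is submodular, the union of two tight sets is then tight. So the union $X_0$ of all tight sets avoiding $x$ is tight. From $b(X_0\cup\{x\})\ge0$ we obtain a vertex $y\in\Lambda(\{x\})$ outside $V(T)\cup\Lambda(X_0)$. Make $y$ a child of $x$. This lowers $b(X)$ only if $x\notin X$ and $y\in\Lambda(X)$, and then only by one. No such $X$ is tight.
\end{proof}

For $i=m,\dots,1$ we maintain $i$ disjoint paths that contain $M$, and a good forest $T$ that has the same vertices in $R$ as these paths. The ends of the paths are childless roots. Initially the paths are the pairs of $M$.

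If $i\ge2$, put $g=\lfloor i/2\rfloor$ and select one end from each of $2g$ paths. If $i=1$, put $g=1$ and select both ends of the path. Divide the selected ends into two groups of size $g$. Let $h\ge1$ be minimal with $g2^h\ge\eps n$. Then $g2^h\le2\eps n$, and so $2^h\le n/i$.

By Claim~\ref{cl:grow}, we can grow a complete binary tree of depth $h$ from each selected end, using at most $8\eps n$ new vertices. As $H$ is linked, some leaf of the first group is joined to some leaf of the second by a path of length at most $1/\phi$ whose interior avoids $F$ and the current paths. Keep this path and the two branches leading to its ends, and delete all other new vertices from $T$, leaves first. This merges two paths or, if $i=1$, closes the cycle.

At all times, the total length is at most
\[
 m+\sum_{i=1}^m\big(2\log_2(n/i)+1/\phi\big)\le m\big(1+1/\phi+2\log_2(en/m)\big)\le\sqrt{mn}\le\sqrt\eps\,n.
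\]
So $T$ never has more than $L$ vertices in $R$, and we never need to avoid more than $\phi n$ vertices. This justifies every step.
\end{proof}

\section{The Embedding Lemma}\label{sec:embed}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Note that $j\ge1$. Put $\nu=\xi^{1/4}$ and $\eps=\xi^2/2$. Let $\rho=1$ if $j=1$, and $\rho=j-\kappa/2$ otherwise. We partition $W$ into pairs whose sides have size ratio close to $\rho$, join these pairs cyclically, and apply Lemma~\ref{lem:pair} to each.

Call $v\in W$ \emph{typical} if $\deg(v,W)\ge ps-\nu^2d$. Since $e(W,V\setminus W)\le\nu^4dn$, all but $\nu^2n$ vertices of $W$ are typical.

\subsubsection*{Step 1: covering most vertices by pairs}
Apply Lemma~\ref{lem:reg} to the graph induced by the typical vertices. We obtain clusters $V_1,\dots,V_t$ of a common size $m_0$ that miss at most $2\nu^2n$ vertices of $W$. Let $\cR$ be the graph on $[t]$ whose edges correspond to the $(\eps,p)$-regular pairs of density at least $\mu p$. We claim that every independent set $\cI$ of $\cR$ satisfies
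\begin{equation}\label{eq:hall}
 |\cI|\le\rho|N_\cR(\cI)|+D,\qquad\text{where }D=\nu^2n/m_0.
\end{equation}

Let $I$ and $N$ be the unions of the clusters indexed by $\cI$ and $N_\cR(\cI)$. An edge from $I$ to $W\setminus N$ ends outside the clusters, or lies in a cluster, an irregular pair, or a pair of density below $\mu p$. Using \eqref{eq:sparse}, which gives in particular $e(V_a,V_b)\le2pm_0^2$, we get
\[
 e(I,W\setminus N)\le(2\nu^2d|I|+\eta dn)+6\eps dn+\mu d|I|\le2\mu d|I|+\xi dn.
\]
Hence $e(I,I)\le\kappa dn$, and so $|I|<js-\kappa n$ because $W$ is not extremal. We may assume $|I|\ge\nu^2n$. Then the last display, \eqref{eq:sparse}, and \eqref{eq:piece} give $|N|\ge s-3\mu n$. Thus $\rho|N|\ge js-\kappa n$, which proves \eqref{eq:hall}.

Consider the linear program with a variable $x_{ab}\ge0$ for each ordered edge of $\cR$:
\[
 \text{maximise }(1+\rho)\sum x_{ab}\quad\text{subject to}\quad\sum_b(\rho x_{ab}+x_{ba})\le1\quad\text{for all }a\in[t].
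\]
Write a feasible solution of the dual as $(1-y_a)_{a\in[t]}$, so that $y_a\le1$ and $\rho y_a+y_b\le0$ on ordered edges. For $\tau>0$, the set $\{a:y_a>\tau\}$ is independent and its neighbours satisfy $y_b<-\rho\tau$. Integrating \eqref{eq:hall} over $\tau\in(0,1)$ gives $\sum_a\max\{y_a,0\}\le\sum_a\max\{-y_a,0\}+D$. So the optimum is at least $t-D$. Fix an optimal extreme point; it has at most $t$ non-zero coordinates.

Let $m=\lfloor\xi m_0\rfloor$, and note that $\eta\ll m/n$. For each ordered edge $(a,b)$, choose $\lfloor x_{ab}m_0/m\rfloor$ pairs of sets, each consisting of $\lfloor\rho m\rfloor$ vertices of $V_a$ and $m$ vertices of $V_b$. The constraints allow all these sets, which we call \emph{sides}, to be disjoint. There are at most $n/m$ sides, and they miss at most $4\nu^2n$ vertices of $W$. By regularity,
\begin{equation}\label{eq:dense}
 \text{subsets of size at least $\xi m$ of the two sides of a pair have density at least $\mu p/2$.}
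\end{equation}

\subsubsection*{Step 2: covering all vertices}
In each pair, repeatedly remove a vertex that has fewer than $\mu pm/4$ neighbours left on the other side. No side loses $\lceil\xi m\rceil$ vertices. Indeed, at the first such moment, these vertices and the remainder of the other side would contradict \eqref{eq:dense}. So the set $E$ of vertices of $W$ that lie in no side has size at most $5\nu^2n$.

We insert the vertices of $E$ one at a time. Call a pair \emph{full} once it has received at least $\nu m$ vertices; there are never more than $5\nu n/m$ full pairs. If currently $|E|>\eta n$, let $Y$ be the union of $E$ and the full pairs. Otherwise let $Y=E$. In both cases $|Y|\le\min\{\gamma n/4,|E|/\eta\}$, so $e(E,Y)\le(\gamma/4+\sqrt\eta)d|E|$. Therefore some $v\in E$ has at least $\gamma d/2$ neighbours in $W\setminus Y$, and so at least $\gamma pm/2$ neighbours in a side disjoint from $Y$. Move $v$ to the opposite side of that pair. In total, each pair receives at most $\nu m+1+\eta n\le2\nu m$ vertices.

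Let $(A_1,B_1),\dots,(A_h,B_h)$ be the resulting pairs, where $B_i$ originally had size $m$. Their sides form a partition $\cU$ of $W$, which we now fix. Write $\bar U$ for the side opposite to $U\in\cU$. Say that a vertex $v$ \emph{sees} $U$ if $\deg(v,U)\ge\mu pm/4$. Every vertex of $U$ sees $\bar U$.

Put $\theta=\mu^3m/n$. For each $U\in\cU$, apply the Splitting Lemma to $U\setminus V(M)$, with degree bound $\mu pm/8$ and $q=\lceil1/\mu\rceil$. We obtain disjoint sets $K_U,R_U\subseteq U\setminus V(M)$ of size at most $\mu|U|$ such that each vertex seeing $U$ has at least $\theta d$ neighbours in both. Let $R=\bigcup R_U$ and $F=R\cup\bigcup K_U$, so that $|F|\le2\mu n$.

We shall replace the sides $U$ by disjoint sets $U'$ such that
\begin{equation}\label{eq:modify}
 K_U\subseteq U',\qquad|U'\triangle U|\le5\sqrt\nu\,m,\qquad\text{every vertex of $U'$ sees $\bar U$.}
\end{equation}
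By \eqref{eq:dense}, each $(A_i',B_i')$ is then a $(\theta,6\sqrt\nu\,m/n)$-pair. As $\nu\ll\mu$, these parameters meet the requirement of Lemma~\ref{lem:pair}.

\subsubsection*{Step 3: joining the pairs}
Choose $\eps'$ with $\eta\ll\eps'\ll\theta$. By Lemma~\ref{lem:linked}, $G[W]$ is $(\eps',\gamma/(12k))$-linked. Pick $b_1\in B_1$ and $a_2\in A_2$ outside $F\cup V(M)$. Apply the Connecting Lemma to $M\cup\{b_1a_2\}$ and remove the edge $b_1a_2$ from the cycle. This gives a $b_1a_2$-path $Q_1$ of length at most $2\sqrt\eta\,n$ that contains $M$ and avoids all sets $K_U$.

For $i=2,\dots,h$ in turn, linkedness gives a path $Q_i$ of length at most $12k/\gamma$ from some $b_i\in B_i$ to some $a_{i+1}\in A_{i+1}$ that avoids $F$ and the previous paths. Here indices are taken modulo $h$. Obtain $U'$ from $U$ by deleting the internal vertices of $Q_1,\dots,Q_h$. At most $\nu m$ vertices are deleted in all, so \eqref{eq:modify} holds.

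It now suffices to have
\begin{equation}\label{eq:goal}
 |B_i'|\le|A_i'|\le j(|B_i'|-1)+1\qquad\text{for all }i\in[h].
\end{equation}
Indeed, Lemma~\ref{lem:pair} then covers each $G[A_i',B_i']$ by $j$ paths from $a_i$ to $b_i$. Together with $Q_1,\dots,Q_h$, each used $j$ times, these form the required cycles. We have $|A_i'|=(\rho\pm5\nu)m$ and $|B_i'|=(1\pm4\nu)m$, so \eqref{eq:goal} holds if $j\ge2$.

\subsubsection*{Step 4: balancing the pairs when $j=1$}
From now on $j=1$, and we need $|A_i'|=|B_i'|$. Put $\omega=\sqrt\mu$.

\begin{claim}\label{cl:halves}
If $X,Y\subseteq W$ have size at least $s-\omega n$, then $e(X,Y)>\omega dn$.
\end{claim}
\begin{proof}
Suppose not. Let $I=X\cap Y$ and $O=W\setminus(X\cup Y)$. Then $|O|\le|I|+3\omega n$ and $e(I,X\cup Y)\le2\omega dn$. If $|I|\ge\sqrt\omega\,n$, then \eqref{eq:sparse} and \eqref{eq:piece} give $|O|\ge s-3\sqrt\omega\,n$. Thus $|I|\ge s-\kappa n$ and $W$ is $(1,\kappa)$-extremal, a contradiction. Otherwise $|O|\le2\sqrt\omega\,n$, and
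\[
 e(X,W\setminus X)\le e(X,Y)+e(X,O)\le3\sqrt\omega\,dn.
\]
Both $X$ and $W\setminus X\supseteq Y\setminus I$ have size at least $n/(2k)$, so this contradicts the expansion of $G[W]$.
\end{proof}

We first choose $Q_h$ again, so that $\sum_U|U'|$ is even. Let $F'$ be the union of $F$ and $Q_1,\dots,Q_{h-1}$. By \eqref{eq:sparse}, any $\lfloor m/2\rfloor$ typical vertices together have at least $s-2\nu^2n$ neighbours in $W$. Take such sets $X\subseteq B_h\setminus F'$ and $Y\subseteq A_1\setminus F'$. Claim~\ref{cl:halves} gives an edge between their neighbourhoods in $W\setminus(F'\cup X\cup Y)$, and hence a choice of $Q_h$ of length three. Alternatively, take a set $X'$ of $\lfloor m/2\rfloor$ typical vertices in $N(X)\setminus(F'\cup X\cup Y)$. The same argument gives a path of length three from $X'$ to $Y$ that avoids $F'\cup X$, and this extends to a choice of $Q_h$ of length four. One of the two choices has the right parity.

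The \emph{imbalance} $\sum_i\big||A_i'|-|B_i'|\big|$ is now even. Each term is at most $8\nu m$, so the sum is at most $4\nu n$. We lower it by two at a time, maintaining \eqref{eq:modify}. Each of the at most $2\nu n$ rounds moves three vertices and \emph{uses} at most two pairs. A pair is \emph{busy} once it has been used in at least $\sqrt\nu\,m$ rounds. A vertex of $W$ is \emph{free} if it has not been moved and lies neither in $F$ nor on any $Q_i$. At all times, the busy pairs contain at most $12\sqrt\nu\,n$ vertices, and at most $3\mu n$ vertices of $W$ are not free.

Call a typical vertex \emph{flexible} if it has at most $(1+\mu)pm$ neighbours in every $U\in\cU$. By \eqref{eq:sparse} and $\eta\ll m/n$, all but $\nu m$ typical vertices are flexible. So each $U'$ contains at least $m/2$ free flexible vertices. The sides that a vertex does not see contain at most $\mu d/4$ of its neighbours, so a flexible vertex sees at least $(s-2\mu n)/m$ sides.

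If the imbalance is positive, choose distinct free flexible vertices $u,v$ whose removal lowers it by two. Let $X$ be the set of free vertices, other than $u$ and $v$, in the sides $U$ of non-busy pairs for which $u$ sees $\bar U$. Let $Y$ be the union of the sides $U$ of non-busy pairs for which $v$ sees $\bar U$. Then $|X|,|Y|\ge s-8\mu n$. By Claim~\ref{cl:halves}, some $w\in X$ has more than $\omega d$ neighbours in $Y$, and therefore sees a side $U_2\subseteq Y$. Let $U_1$ be the side containing $w$. Move
\[
 u\text{ to }U_1',\qquad v\text{ to }U_2',\qquad w\text{ to }\bar U_2'.
\]
This round uses the pairs of $U_1$ and $U_2$. Since $u$ replaces $w$, while $v$ and $w$ enter opposite sides of one pair, the imbalance drops by two.

Each side supplies at most $8\nu m$ of the vertices $u,v$, and each pair is used in at most $\sqrt\nu\,m+1$ rounds. So \eqref{eq:modify} is preserved. The vertices $a_i,b_i$ are never moved. When the process ends, \eqref{eq:goal} holds.
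\end{proof}

\section{The Extremal Lemma}\label{sec:extremal}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Suppose first that $j=0$. Then \ref{E1} holds with $A=W$, because $e(X,W)\le p|X||W|+\beta|W|$. By \eqref{eq:piece} we have $e(W,W)\ge p|W|^2-2\mu dn$. So by Lemma~\ref{lem:basic}(ii), any two subsets of $W$ of size at least $2\sqrt\mu\,n$ are joined by an edge.

For \ref{E2}, let $W'=W\setminus F$. If $|W'|$ is odd, delete $u$ from $W'$ and let a neighbour of $u$ in $W'\setminus\{v\}$ take its role. Apply the Splitting Lemma to $W'\setminus\{u,v\}$ with $q=2$, and extend the two cores to a partition of $W'$ into equal parts that separates $u$ from $v$. This is a $(\gamma/32,2\sqrt\mu)$-pair, and Lemma~\ref{lem:pair} gives the required path.

From now on $j\ge1$. Choose $\theta$ with $\kappa\ll\theta\ll\gamma$ and put $\eps=2\sqrt{\kappa/\theta}$.

\subsubsection*{The bipartition}
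Let $A\subseteq W$ maximise $f(A)=\theta d|A|-e(A)$, and let $B=W\setminus A$. Removing or adding one vertex does not increase $f$, so
\begin{equation}\label{eq:local}
 \deg(v,A)\le\theta d\quad\text{for }v\in A,\qquad\deg(v,A)\ge\theta d\quad\text{for }v\in B.
\end{equation}
Put $x=|A|-js$. Comparing $A$ with the set that makes $W$ extremal gives $0\le e(A)\le\theta dx+\kappa dn$. Thus $x\ge-\kappa n/\theta$ and $|A|\ge n/(2k)$. By \eqref{eq:piece} and then \eqref{eq:sparse},
\begin{equation}\label{eq:AB}
 e(A,B)\ge ps|A|-2\theta dx-3\kappa dn,\qquad p|A|(s-|B|)\le2\theta dx+4\kappa dn.
\end{equation}
We also have $|B|\le s+\mu n-x$. If $x>0$, the second inequality in \eqref{eq:AB} therefore yields $x/k-\mu n\le2\theta x+4\kappa n$, so $x\le10k\kappa n$. In any case $|x|\le\kappa n/\theta$. Substituting back gives
\[
 \big||B|-s\big|\le2\kappa n/\theta\qquad\text{and}\qquad e(A,B)\ge p|A||B|-3\kappa dn/\theta.
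\]
By Lemma~\ref{lem:basic}(ii), \eqref{eq:local}, and $\delta(G[W])\ge\gamma d$, the pair $(A,B)$ is a $(\theta,\eps)$-pair. Moreover, $r:=|A|-j|B|$ satisfies $|r|\le\eps n$.

To prove \ref{E2}, delete $F$. If $u$ and $v$ lie on the same side, also delete $u$ and let a neighbour on the other side take its role. What remains is a $(\theta/2,\eps)$-pair whose larger side is at most $j+1/2$ times as large as the smaller one. By Lemma~\ref{lem:pair}, it is covered by $j+1$ laceable graphs that contain $u$ and $v$. One of them provides the path and the others provide the cycles.

\subsubsection*{Correcting the excess}
For \ref{E1} we need to make use of edges inside one side.

\begin{claim}\label{cl:excess}
Let $(A',B')$ be a $(\theta/400,2\eps)$-pair with $|B'|\ge n/(2k)$ and $|A'|=j|B'|+t$, where $1\le t\le\eps n$. If $G[A']$ has a matching with $2t-1$ edges, then $G[A'\cup B']$ can be covered by $j$ cycles.
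\end{claim}
\begin{proof}
The graph $H=G[A',B']$ is $(4\eps,1/(4k))$-linked. Indeed, two sets of size at least $2\eps n$ on opposite sides are joined by an edge. If they are on the same side, then all but $4\eps n$ vertices of the other side have a neighbour in both.

Apply the Splitting Lemma to $A'$ and to $B'$ with $q=40k^2$. A random choice of $j+1$ cores in $A'$ meets a given edge with probability less than $1/2$. So we can choose cores $K_0,\dots,K_j\subseteq A'$ and a matching $M\subseteq G[A']$ with $t$ edges that avoids them. Choose also two cores $K_0',K_1'\subseteq B'$. The union $F$ of these $j+3$ cores has size at most $n/(8k)$.

The Connecting Lemma with $R=K_0\cup K_0'$ gives a cycle $Q\supseteq M$ in $H\cup M$ of length at most $\sqrt\eps\,n$ that avoids $K_1,\dots,K_j$ and $K_1'$. All its edges outside $M$ go between $A'$ and $B'$, so $|V(Q)\cap A'|=|V(Q)\cap B'|+t$. Delete from $Q$ an edge $ab$ with $a\in A'$ and $b\in B'$, and call the resulting path $P$.

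Partition $A'$ into sets $A_i\supseteq K_i$, for $i\in[j]$, such that $V(P)\cap A'\subseteq A_1$, $|A_1|=|B'|+t$, and $|A_i|=|B'|$ for $i\ge2$. By Lemma~\ref{lem:pair}, $G[A_i,B']$ is Hamiltonian for $i\ge2$. Deleting the internal vertices of $P$ from $(A_1,B')$ leaves two sets of equal size that contain $K_1$ and $K_1'$. By the same lemma they are spanned by an $ab$-path, which forms a cycle with $P$.
\end{proof}

Next we show that $r>0$. If $r=0$, or if $r<0$ and $j\ge2$, then Lemma~\ref{lem:pair} covers $G[W]$ by $j$ cycles, contrary to our assumption. So suppose that $j=1$ and $t=|B|-|A|>0$. Let $T=\{v\in B:\deg(v,B)\ge\theta d/16\}$.

If $|T|<3t/4$, then $f(B\setminus T)\le f(A)\le\theta d|A|$ gives $e(B\setminus T)\ge\theta dt/4$. As $G[B\setminus T]$ has maximum degree below $\theta d/16$, it has a matching with $2t$ edges. Claim~\ref{cl:excess}, applied to $(B,A)$, shows that $G[W]$ is Hamiltonian.

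If $|T|\ge3t/4$, apply the Splitting Lemma to $B$ with $\theta/16$ and $q=3$. One of the cores, say $K$, satisfies $|T\setminus K|\ge t/2$. Move $\lfloor t/2\rfloor$ vertices of $T\setminus K$ from $B$ to $A$. All vertices of $A\cup T$ have at least $\theta d/384$ neighbours in $K$, so the result is a $(\theta/400,2\eps)$-pair. If $t$ is even, its sides are equal and Lemma~\ref{lem:pair} applies. If $t$ is odd, the side containing $K$ is larger by one, and it contains an edge from an unmoved vertex of $T\setminus K$ to $K$. Then Claim~\ref{cl:excess} applies. Again $G[W]$ is Hamiltonian, a contradiction.

Thus $r>0$, and by Claim~\ref{cl:excess} the graph $G[A]$ has no matching with $2r-1$ edges. So at most $4r$ vertices meet all its edges, and \eqref{eq:local} gives $e(A,A)\le8\theta dr$. Let $X\subseteq A$ with $|A\setminus X|\le k$. Then $\sqrt{|X||B|}\le|A|\le|X|+k$ and $8\theta d\le p|X|/(j+1)$. Therefore
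\[
 e(X,W)\le e(X,B)+e(A,A)\le p|X|\Big(|B|+\frac r{j+1}\Big)+\beta(|X|+k).
\]
Since $|W|=(j+1)|B|+r$, this is \ref{E1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gnp}}\label{sec:random}

To keep $G$ and $n$ available for the preceding lemmas, we denote the random graph by $\Gamma=G_{N,p}$. W.h.p.\ $\delta(\Gamma)\ge k(k-1)$ if $c_N\to\infty$, and $\delta(\Gamma)<k(k-1)$ if $c_N\to-\infty$. If $Np<\log N$, then w.h.p.\ $\delta(\Gamma)\le1$ and there is no cover by cycles (see~\cite{Bollobas} for these facts). So we may assume that $Np\ge\log N$.

\begin{lemma}\label{lem:random}
For every $\eps\in(0,1/2)$ there are $c\in(0,1/2)$ and $L$ such that the following holds w.h.p. Let $S$ and $S_0$ be the sets of vertices of degree less than $(1-\eps)Np$ and less than $cNp$, respectively. Then
\begin{enumerate}[(i)]
\item $\Gamma$ is $(p,O(\sqrt{Np}))$-sparse, $\Delta(\Gamma)\le4Np$, and $|S|=o(N)$;
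\item every vertex has at most $L$ vertices of $S$ within distance two;
\item no vertex of $S_0$ has another vertex of $S$ within distance two.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $D=Np$. For $D\ge\log N$, the adjacency matrix is w.h.p.\ within $O(\sqrt D)$ of its expectation in operator norm~\cite[Theorem~5.2]{LR}. This gives sparseness. The rest of (i) follows from the inequalities of Chernoff and Markov.

Fix a set of boundedly many vertices. Their numbers of neighbours outside the set are independent. Each is below $(1-\eps)D$ with probability at most $e^{-\eps^2D/3}$. For small $c$, each is below $cD$ with probability at most $e^{-(1-\eps^2/6)D}$. If (ii) fails, some tree in $\Gamma$ with at most $2L$ edges contains $L$ vertices of $S$. For $L=\lceil6/\eps^2\rceil$, the expected number of such trees is $O(ND^{2L}e^{-2D})=o(1)$. Similarly, the expected number of paths violating (iii) is $O(ND^2e^{-(1+\eps^2/6)D})=o(1)$.
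\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Fix a small $\alpha>0$, and assume the conclusions of Lemma~\ref{lem:random} for $\eps=\alpha/4$.

\subsubsection*{The lower bound}
Let $\delta(\Gamma)\ge k(k-1)$, and let $\Gamma'\subseteq\Gamma$ keep more than a $(1/k+\alpha)$-fraction of the edges at each vertex. Then $\delta(\Gamma')\ge k$. Let $G=\Gamma'-S$ and $n=v(G)$. By (i) and (ii), $G$ satisfies \eqref{eq:setup} with $s=(1/k+\alpha/2)n$ and any fixed $\eta$. Apply the Partitioning Lemma with $\xi_{k+1}\ll\alpha$, and choose $\xi,\mu,\kappa,\gamma$ as in Section~\ref{sec:main}. By \eqref{eq:size}, there are at most $k-1$ pieces.

For each $v\in S$ in turn, choose two previously unchosen $\Gamma'$-neighbours that lie in a common piece. For this it suffices that $v$ has $k$ unchosen neighbours in $G$. If $v\in S_0$, this follows from (iii). Otherwise (ii) shows that there are at least $cNp/k-3L$ of them. Altogether we choose $o(n)$ disjoint pairs, and each vertex has at most $2L$ neighbours in their union.

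For a piece $W$, let $j=j(W)$ be the least integer with $|W|\le(j+1)s-\gamma n$. Then $j\ge1$ by \eqref{eq:size}, and $\sum_Wj(W)\le(1+k\gamma)n/s<k$. If a set $I$ made $W$ $(j,\kappa)$-extremal, then \eqref{eq:sparse} and \eqref{eq:piece} would give $|W\setminus I|\ge s-4k\kappa n$. This is impossible, as it implies $|W|\ge(j+1)s-5k\kappa n$. So the Embedding Lemma covers $W$ by $j$ cycles that contain all pairs chosen in $W$. Replacing each pair by the path through its vertex of $S$, we obtain a cover of $\Gamma'$ by $k-1$ cycles.

\subsubsection*{The upper bounds}
Colour the vertices randomly with $q\in\{k-1,k\}$ colours. For $v\notin S_0$, the probability that some colour occurs on less than a $(1/q-\alpha)$-fraction of its neighbours is $e^{-\Omega(Np)}$. Each such event depends on at most $(4Np)^2$ others, so by the local lemma we can fix a colouring in which none occurs. By (iii), $S_0$ is independent and no vertex has two neighbours in $S_0$. Recolour each vertex of $S_0$ with a most frequent colour in its neighbourhood. Now every vertex shares its colour with at least a $(1/q-2\alpha)$-fraction of its neighbours.

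For $q=k$, the monochromatic edges form a graph with at least $k$ components. So the local resilience is at most $(k-1)/k+2\alpha$, which completes the proof of part (i).

For part (ii), take $q=k-1$ and let $v$ be a vertex of degree at most $k^2-k-1$. Give distinct colours to $\min\{\deg_\Gamma(v),k-1\}$ neighbours of $v$. Keep only the edges from $v$ to these neighbours and the monochromatic edges of $\Gamma-v$. Then $v$ lies on no cycle, and it keeps at least a $\frac{k-1}{k^2-k-1}$-fraction of its edges. By (iii), the other vertices of $S_0$ are unaffected by this recolouring. Every vertex outside $S_0$ still has at least a $(\frac1{k-1}-2\alpha)$-fraction of its neighbours in each colour class of $\Gamma-v$. Since $\frac1{k-1}\ge\frac{k-1}{k^2-k-1}$ and $\alpha$ is arbitrary, part (ii) follows.
\end{proof}

\end{document}
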